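# Metallic spin-glasses beyond weak scattering: universal bounds on the freezing temperature at low concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current equations for the freezing temperature ($T_{\rm g}$) of a dilute metallic spin-glass depend on the mean modulus of the electron-mediated coupling. This mean is bounded here without any expansion in the non-magnetic disorder. If the electrons diffuse, it lies at large distances between $\sqrt2$ and $2$ times its free-electron value, whatever the mean free path. In the equation of Cuervo-Reyes, disorder therefore raises the dilute-limit $T_{\rm g}$ by a factor in this interval, where the interpolation used so far gives one. The Bethe criterion leads to the same interval. The slope $T_{\rm g}/c$ has a universal floor in the metal, and is zero in the Anderson insulator.

## I. Introduction

In alloys such as *Cu*Mn and *Ag*Mn, a small concentration $c$ of magnetic atoms interacts through the conduction electrons, and the spins freeze at a temperature $T_{\rm g}$. In a clean host the coupling has the Ruderman-Kittel-Kasuya-Yosida (RKKY) form, $J\propto r^{-3}\cos 2k_{\rm F}r$. Real hosts also contain non-magnetic impurities, with concentration $c_i$, and these change $T_{\rm g}$ [1]. A theory of $T_{\rm g}(c,c_i)$ needs both a freezing criterion and the couplings that enter it.

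Cuervo-Reyes (CR) [2] included the spin-correlations in the criterion, and obtained $T_{\rm g}$ as a weighted integral of the mean modulus $\overline{|J(r)|}$. For this mean he used an interpolation of the results of Shegelski and Geldart [3], which never exceeds the clean value. He noted that very dirty samples call for a theory beyond the weak scattering regime. The other criterion in use is of Bethe type, $c\sum_r\overline{\tanh^2(J_r/T_{\rm g})}=1$ [4,5]. As we shall see, at low $c$ it is also controlled by $\overline{|J|}$.

What is known about the couplings concerns mainly their even moments. For weak scattering, the phase of the oscillation becomes random, while $\overline{J^2}$ keeps its $r^{-6}$ decay and is six times the clean mean square [6–8]. Lerner [9] showed, in a $2+\varepsilon$ expansion, that the coefficients of the even moments grow rapidly with the disorder. They then cease to represent the typical coupling, and give no control of $\overline{|J|}$ that is uniform in the disorder. Sobota *et al* [10] found numerically that localization suppresses the typical coupling in one dimension. They left open how spin-glass order is lost near a metal-insulator transition.

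In this paper, $\overline{|J|}$ is bounded from both sides, by numbers that do not depend on the disorder. The derivation assumes that the electrons diffuse, in a sense made precise in section II. It does not assume $k_{\rm F}\lambda\gg1$, where $\lambda$ is the mean free path, nor Gaussian statistics, nor random phases. The bound is proved in sections III to VI, and applied to $T_{\rm g}$ in section VII. As in [2,5], $T_{\rm g}$ means the solution of a freezing criterion. These criteria are approximations, and I do not prove the existence of spin-glass order. Experiments are discussed in section VIII, and conclusions are given in section IX.

## II. The mean coupling $\overline{|J|}$

### A. The model

We take a three-dimensional Bravais lattice with unit volume per site, and set $\hbar=k_{\rm B}=1$. The electrons have the one-body Hamiltonian $h=h_0+v$.

The operator $h_0$ is real, symmetric, bounded and of finite range. It may be random, and it contains the non-magnetic impurities at any concentration. The site energies $v_r$ are independent of $h_0$ and of each other. Their common density $p$ is such that $\sqrt p$ has a square-integrable derivative; a Gaussian of arbitrarily small width will do. This makes $p$ bounded and uniformly continuous. A bar denotes the average over $h$. The magnetic sites are chosen independently, with probability $c$.

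Let $g_r(\omega)=\langle r|(h-\mu-i\omega)^{-1}|0\rangle$, at a fixed Fermi level $\mu$. To second order in the $s$-$d$ exchange, the coupling between spins at $0$ and $r$ is $J_r=\mathcal J\chi_r$, with

$$
\chi_r=-{\rm Re}\,F_r,\qquad F_r=2T\sum_{n\ge0}g_r(\omega_n)^2,\qquad \omega_n=(2n+1)\pi T. \tag{1}
$$

The constant $\mathcal J>0$ contains the exchange constant and the length of the spins. For free electrons at $T=0$ and large distance,

$$
F_r=b(r)\,e^{2ik_{\rm F}|r|},\qquad b(r)=\frac{\nu}{4\pi|r|^3}, \tag{2}
$$

where $\nu$ is the density of states per site and spin. The clean value of $|\chi|$, averaged over an oscillation, is thus $(2/\pi)b$.

### B. The diffusive host

Let $z(x)$ be a bounded continuous complex function on $\mathbb R^3$, with $\underline z\equiv\inf{\rm Im}\,z>0$. For a large length $L$, define

$$
\mathcal G^z=\left[h-\mu-L^{-2}z(\cdot/L)\right]^{-1},\qquad \psi^z_r=L^{-1}\mathcal G^z_{r0}. \tag{3}
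$$

This is the wave emitted from the origin, in the presence of a weak, slowly varying potential and absorption. For a weight $w(x)$, I write

$$
[Y]_w=\sum_r w(r/L)\,\overline{Y_r}.
$$

The host is called diffusive if it has the following two properties.

**(M1)** There are constants $\nu,D>0$ such that, for every pure absorption $z=i\gamma$ and every bounded continuous $w$,

$$
\lim_{L\to\infty}\left[|\psi^{i\gamma}|^2\right]_w=2\pi\nu\int_0^\infty dt\;\mathsf E\left[w(X_t)\,e^{-2\int_0^t\gamma(X_\tau)d\tau}\right]. \tag{4}
$$

Here $\mathsf E$ averages over a Brownian path $X$, started at the origin, with generator $D\nabla^2$.

**(M2)** For some $\theta\in(0,1]$ and all $\omega>0$,

$$
\omega\sum_{r\ne0}\left[(|r|\sqrt\omega)^{\theta}+(|r|\sqrt\omega)^{-\theta}\right]\overline{|g_r(\omega)|^2}\le C. \tag{5}
$$

Throughout, $C$ denotes constants that are independent of $L$, $T$ and $c$.

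Equation (4) says that the mean intensity $P$ solves the diffusion equation $(-D\nabla^2+2\gamma)P=2\pi\nu\,\delta(x)$. Taking $w=\gamma$ identifies $\nu$ as the mean density of states. The constant $D$ is the true diffusion constant, including all interference corrections. Condition (5) says that, after a time $1/\omega$, the electron is rarely much closer or much further than $\omega^{-1/2}$. If it holds for one $\theta$, it holds for all smaller ones.

These properties are the usual description of a three-dimensional metal, and they are assumed here. Both concern only the mean intensity. (A diffusive profile at fixed weak disorder has recently been reported for uniform absorption [11]; I make no use of that result.)

### C. The bound

Let $w\ge0$ be continuous, with $w(x)\le C\min(|x|^\theta,|x|^{-\theta})$, and put $B=\int w(x)b(x)\,d^3x$. In any diffusive host, as $L\to\infty$ with $TL^2\to0$,

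$$
\boxed{\;\sqrt2\cdot\frac2\pi B\;\le\;\liminf\,[\,|\chi|\,]_w\;\le\;\limsup\,[\,|\chi|\,]_w\;\le\;2\cdot\frac2\pi B.\;} \tag{6}
$$

The clean value is $(2/\pi)B$. Neither $D$, nor $\lambda$, nor the constant in (5) appears in the bounds. Approximation from above and below extends (6) to the indicator function of a spherical shell.

To prove (6), we first restrict the frequencies to the range $\omega\sim L^{-2}$. We then find the correlator of two waves, show that the phase of $F$ is uniformly distributed, and bound its modulus.

## III. From the Matsubara sum to an integral

The resolvent identity gives $\sum_r{\rm Im}\,z(r/L)\,|\psi^z_r|^2={\rm Im}\,\mathcal G^z_{00}$. As a function of the site energy at the origin, $\mathcal G^z_{00}=1/(v_0-\Sigma)$, where ${\rm Im}\,\Sigma>0$ and $\Sigma$ does not depend on $v_0$. Integrating over $v_0$, as in Wegner's estimate [12], we obtain

$$
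\int\|\psi^z\|^2dv_0\le\frac{\pi}{\underline z},\qquad \overline{\|\psi^z\|^2}\le\frac{\pi\|p\|_\infty}{\underline z}. \tag{7}
$$

The first inequality holds for all values of the other random variables. We also have $\|\mathcal G^z\|\le L^2/\underline z$.

For constant $z=is$, one has $\psi^{is}_r=g_r(s/L^2)/L$. With $\Delta=2\pi TL^2$ and $s_n=(n+\frac12)\Delta$, equation (1) becomes

$$
F_r=\frac\Delta\pi\sum_{n\ge0}\left(\psi_r^{is_n}\right)^2 .
$$

Since $|r|/L=|r|\sqrt{\omega/s}$ for $\omega=s/L^2$, condition (5) and the bound on $w$ give

$$
\left[|\psi^{is}|^2\right]_w\le \frac Cs\min\left(s^{\theta/2},s^{-\theta/2}\right). \tag{8}
$$

The sum of $\Delta/s_n$ over any interval $[s,2s]$ is bounded by an absolute constant. Hence

$$
[\,|F|\,]_w\le C\qquad\text{for all }T\text{ and }L. \tag{9}
$$

For the same reason, the terms with $s_n$ outside $I_\epsilon=[\epsilon,1/\epsilon]$ contribute at most $C\epsilon^{\theta/2}$.

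Inside $I_\epsilon$ we use $\|\partial_s\psi^{is}\|\le\|\psi^{is}\|/s$. By (7), the mean of $\sum_r|\partial_s(\psi_r^{is})^2|$ is at most $C/s^2$. At fixed $\epsilon$, replacing the sum by an integral therefore costs $O(\Delta)$. Thus

$$
\limsup\,[\,|F-F^\epsilon|\,]_w\le C\epsilon^{\theta/2},\qquad F^\epsilon_r\equiv\frac1\pi\int_{I_\epsilon}\left(\psi^{is}_r\right)^2ds, \tag{10}
$$

uniformly in $T$ as long as $TL^2\to0$. Note that $F^\epsilon$ does not depend on $T$.

## IV. The correlator of two waves

### A. Shifting the site energies

Let $u$ be real, continuous and of compact support. Replacing $z$ by $z+u$ in (3) is the same as lowering each site energy by $\delta_r=L^{-2}u(r/L)$. In three dimensions,

$$
\sum_r\delta_r^2=O(L^{-1}),
$$

so this shift is statistically invisible. The counting is the one behind the Harris criterion and its rigorous version [13].

To be precise, put $q=\sqrt p$, so that $\|q(\cdot+\delta)-q\|_2\le|\delta|\,\|q'\|_2$. For a product of densities, the squared $L^2$ distance between the square roots is at most the sum of those of the factors. By the Cauchy-Schwarz inequality, the $L^1$ distance between the shifted and unshifted laws of the $v_r$ is then at most $2\|q'\|_2(\sum_r\delta_r^2)^{1/2}$.

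Now let $\Psi_L$ be any function of the disorder with $\int|\Psi_L|\,dv_0\le C$. Integrating over $v_0$ first,

$$
\left|\overline{\Psi_L(v-\delta)}-\overline{\Psi_L(v)}\right|\le C\,\|p(\cdot+\delta_0)-p\|_\infty+CL^{-1/2}\longrightarrow0. \tag{11}
$$

By (7), this applies to $\sum_rw(r/L)|\psi_r^z|^2$ and to $\sum_rw(r/L)|{\rm Re}\,F_r^\epsilon|$.

### B. Analytic continuation

We can now show that (M1) implies

$$
\lim_{L\to\infty}\left[\psi^{z}\,(\psi^{z'})^*\right]_w=2\pi\nu\int_0^\infty dt\;\mathsf E\left[w(X_t)\,e^{\,i\int_0^t(z-z'^*)(X_\tau)d\tau}\right] \tag{12}
$$

for any two functions $z,z'$ allowed in (3), and any bounded continuous $w$. This is the diffusion propagator familiar from weak-scattering theory.

Consider first $z=z'=u+i\gamma$. If $u$ has compact support, (12) follows from (4) and (11). Otherwise, cut $u$ off continuously outside a ball of radius $R$, obtaining $u_R$, and put $z_R=u_R+i\gamma$. The resolvent identity gives

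$$
\|\psi^z-\psi^{z_R}\|\le\underline z^{-1}\,\|(u-u_R)(\cdot/L)\,\psi^{z_R}\|.
$$

We apply the compactly supported case to the weight $(u-u_R)^2$. It shows that the mean square of the right side vanishes when $L\to\infty$ and then $R\to\infty$. This proves (12) for $z=z'$.

For the general case, let $z_a=(1-a)z+az'$. Choose a connected complex neighbourhood $U$ of $[0,1]$ on which ${\rm Im}\,z_a$ has a uniform positive lower bound. Evaluated at $(z_a,z_{a'})$, both sides of (12) are holomorphic in $(a,a'^*)$. By (7), the left side is bounded uniformly in $L$.

Montel's theorem then gives a holomorphic limit along a subsequence of any sequence $L\to\infty$. This limit agrees with the right side for $a=a'$. A holomorphic function of $(a,a'^*)$ that vanishes for $a=a'$ has all its Taylor coefficients equal to zero. The two sides therefore agree on $U\times U$, and $a=0$, $a'=1$ gives (12).

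## V. The phase of $F$

According to (12), a potential $u$ gives each path the phase $\int u(X_\tau)d\tau$. We shall construct a potential that gives almost all paths the same phase, by spreading it over many length scales around the origin.

Let $f\ge0$ be continuous, radial and supported in $1\le|x|\le2$. Normalize it so that its potential

$$
V(x)=\int\frac{f(y)\,d^3y}{4\pi D|x-y|}
$$

satisfies $V(0)=1$. By Newton's theorem, $V(x)\le\min(1,2/|x|)$. Define

$$
f_k(x)=4^kf(2^kx),\qquad A_k=\int_0^\infty f_k(X_\tau)\,d\tau .
$$

Then $\mathsf EA_k=1$. For $k\ge l$, the Markov property gives

$$
\mathsf E A_kA_l=\int\frac{f_k(x)V(2^lx)+f_l(x)V(2^kx)}{4\pi D|x|}\,d^3x\le1+2^{1-(k-l)}. \tag{13}
$$

The variance of $m^{-1}\sum_{k=1}^mA_k$ is therefore at most $6/m$. The part of $A_k$ accumulated after a time $t$ has mean at most

$$
\|f_k\|_1\int_t^\infty(4\pi D\tau)^{-3/2}d\tau=C\,2^{-k}t^{-1/2}.
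$$

Given an angle $\alpha$, take $u_m=(\alpha/m)\sum_{k=1}^mf_k$. The last two estimates show that $\int_0^tu_m(X_\tau)d\tau\to\alpha$ in probability as $m\to\infty$, for every $t>0$. Equation (12), with $w=1$, now yields

$$
\lim_{L\to\infty}\overline{\|\psi^{u_m+is}-e^{i\alpha}\psi^{is}\|^2}
=2\pi\nu\int_0^\infty dt\,e^{-2st}\,\mathsf E\left|e^{i\int_0^tu_m}-e^{i\alpha}\right|^2\;\xrightarrow[m\to\infty]{}\;0. \tag{14}
$$

For any two vectors, $\sum_r|\psi_r^2-\psi_r'^2|\le\|\psi-\psi'\|\,(\|\psi\|+\|\psi'\|)$. We combine this with (7) and (14), and integrate over $s\in I_\epsilon$. The result is that the shift $u_m$ turns $F^\epsilon$ into $e^{2i\alpha}F^\epsilon$, with an error whose mean, summed over sites, vanishes when $L\to\infty$ and then $m\to\infty$.

On the other hand, by (11), the shift does not change $[\,|{\rm Re}\,F^\epsilon|\,]_w$ in the limit. Hence, for every $\alpha$,

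$$
[\,|{\rm Re}\,F^\epsilon|\,]_w-[\,|{\rm Re}\,(e^{2i\alpha}F^\epsilon)|\,]_w\to0 .
$$

The difference is bounded, so we may average it over $\alpha$. This gives

$$
[\,|{\rm Re}\,F^\epsilon|\,]_w-\frac2\pi\,[\,|F^\epsilon|\,]_w\longrightarrow0. \tag{15}
$$

The random phase of the oscillation is thus a consequence of diffusion, at any strength of the disorder.

## VI. The modulus of $F$

For constant $z=is$ and $z'=is'$, equation (12) reads

$$
\frac1\pi\left[\psi^{is}(\psi^{is'})^*\right]_w\to\int w(x)K_x(s,s')\,d^3x,\qquad
K_x(s,s')=\frac{\nu}{2\pi D|x|}\,e^{-|x|\sqrt{(s+s')/D}}. \tag{16}
$$

The kernel $K_x$ is a superposition of the kernels $e^{-(s+s')t}$ with positive weights. It therefore defines a positive operator on $L^2(0,\infty)$. Its first two traces are elementary:

$$
{\rm Tr}\,K_x=\frac{\nu}{2\pi D|x|}\int_0^\infty e^{-|x|\sqrt{2s/D}}\,ds=2\,b(x), \tag{17a}
$$

$$
{\rm Tr}\,K_x^2=\left(\frac{\nu}{2\pi D|x|}\right)^2\int_0^\infty\sigma\,e^{-2|x|\sqrt{\sigma/D}}\,d\sigma=3\,b(x)^2. \tag{17b}
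$$

The diffusion constant has cancelled. Since $|F^\epsilon_r|\le\pi^{-1}\int_{I_\epsilon}|\psi^{is}_r|^2ds$, equation (17a) gives at once

$$
\limsup\,[\,|F^\epsilon|\,]_w\le2B. \tag{18}
$$

For the lower bound we must exclude cancellations between different frequencies. They are limited because a single eigenvalue carries most of the trace. Write the largest eigenvalue as $\ell\,b(x)$. From (17) we have $3\le2\ell$ and $3\le\ell^2+(2-\ell)^2$, and therefore

$$
\ell\ge1+1/\sqrt2. \tag{19}
$$

Let $\varphi_x$ be the corresponding real, normalized eigenfunction. It has the scaling form $\varphi_x(s)=|x|\varphi(|x|^2s)$, and $\varphi$ is continuous because the kernel is.

Any complex function $\phi\in L^2(0,\infty)$ can be written as $a\varphi_x+\phi_\perp$, with $a=\int\varphi_x\phi$. As $\varphi_x$ is real, $\int\phi^2=a^2+\int\phi_\perp^2$. Consequently,

$$
\left|\int\phi^2\right|\ge|a|^2-\int|\phi_\perp|^2=2\left|\int\varphi_x\phi\right|^2-\int|\phi|^2. \tag{20}
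$$

We apply (20), in each configuration and at each site, to $\phi(s)=\psi_r^{is}$ restricted to $I_\epsilon$, with $x=r/L$.

It is enough to treat weights of compact support away from the origin, since any other $w$ is an increasing limit of these. Then $w(x)\varphi_x(s)\varphi_x(s')$ is an allowed weight in (16), and (7) permits the exchange of the limit with the frequency integrals. We find

$$
\liminf\,[\,|F^\epsilon|\,]_w\ge\int d^3x\,w(x)\left[2\iint_{I_\epsilon^2}\varphi_x(s)K_x(s,s')\varphi_x(s')\,ds\,ds'-2b(x)\right]. \tag{21}
$$

As $\epsilon\to0$, the right side tends to $(2\ell-2)B$, which is at least $\sqrt2\,B$ by (19). Together with (10), (15) and (18), this proves (6).

As a check, suppose that $\psi$ were a circular Gaussian field. Wick's theorem would then give $\overline{\chi^2}={\rm Tr}\,K_x^2=3b^2$, which is the known weak-scattering result [6,8].

## VII. Bounds for $T_{\rm g}(c,c_i)$

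### A. The equation with spin-correlations

Let $r_c=(3/4\pi c)^{1/3}$ be the typical distance between spins. Dropping corrections to the weight that vanish with $c$, the equation of CR [2] is

$$
T_{\rm g}=\frac c2\sum_r w(r/r_c)\,\overline{|J_r|},\qquad w(x)=\kappa\left(1-e^{-|x|^3}\right)\min\left(1,|x|^{-1-\eta'}\right). \tag{22}
$$

The couplings are evaluated at $T_{\rm g}$. The constants $\kappa>0$ and $\eta'>-1$ describe the critical spin-correlations. As in [2], they are taken to be independent of $c_i$. Free electrons with the same $\mathcal J\nu$ give

$$
T^0_{\rm g}=\frac{c\,\mathcal J\nu}{\pi}\int_0^\infty w(x)\,\frac{dx}{x}.
$$

The weight in (22) meets the conditions of section II C, after decreasing $\theta$ if necessary. By (9), the right side of (22) is at most $Cc$ at every temperature. Any solution therefore has $T_{\rm g}r_c^2=O(c^{1/3})$, and (6) applies with $L=r_c$. Solutions exist for small $c$, because the right side is continuous in $T$ and, by (6), stays positive as $T\to0$. All of them satisfy

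$$
\boxed{\;\sqrt2\;\le\;\liminf_{c\to0}\frac{T_{\rm g}(c,c_i)}{T^0_{\rm g}(c)}\;\le\;\limsup_{c\to0}\frac{T_{\rm g}(c,c_i)}{T^0_{\rm g}(c)}\;\le\;2\;} \tag{23}
$$

for every $c_i$ at which the host is diffusive. The adjustable constants have dropped out.

In the same limit, both cut-off lengths of the interpolation in [2] grow as $c^{-1/2}$, faster than $r_c$. That interpolation therefore gives the ratio $1$. Using the root mean square coupling of weak-scattering theory would give $\sqrt6$. Both values are excluded by (23).

### B. The Bethe criterion

The result is not tied to (22). Consider the criterion [4,5]

$$
c\,N(T)=1,\qquad N(T)=\sum_{r\ne0}\overline{\tanh^2(J_r/T)}. \tag{24}
$$

Along this curve, $T/c=TN(T)$. For free electrons, $TN(T)$ tends to

$$
t_0=\frac{2I}{3\pi}\,\mathcal J\nu\approx0.362\,\mathcal J\nu,\qquad I=\int_0^\infty\frac{\tanh^2y}{y^2}\,dy\approx1.705 .
$$

In this subsection only, I also assume $\overline{J_r^2}\le C|r|^{-6}$. This is the form found in [6–9], and its constant may be arbitrarily large.

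First, $TN(T)$ stays between two positive constants as $T\to0$. The upper bound follows from $\tanh^2y\le\min(1,y^2)$. For the lower bound, take the shell $T^{-1/3}\le|r|\le2T^{-1/3}$. Averaged over this shell and over the disorder, $|J_r|/T$ has a mean bounded below, by (6), and a mean square bounded above. By the Paley-Zygmund inequality, it exceeds a fixed positive number with a fixed positive probability. The shell has of order $1/T$ sites, which gives the bound.

To find the constants, we average over temperature. Fix $M>1$, put $L=T_1^{-1/3}$, and let $\mathcal S$ be the shell $M^{-1/3}L\le|r|\le L$. Then, as $T_1\to0$,

$$
\int_{T_1}^{MT_1}N(T)\,dT=I\sum_{r\in\mathcal S}\overline{|J_r|}+O(1), \tag{25}
$$

where the couplings on the right are taken at $T_1$, and the $O(1)$ is independent of $M$.

Indeed, the sites inside $\mathcal S$ contribute at most $MT_1\cdot CL^3/M=C$. Those outside contribute at most $CL^{-3}/T_1=C$. On $\mathcal S$, the couplings at $T$ may be replaced by those at $T_1$, with a vanishing error: by (10) both are approximated by the same $F^\epsilon$, and $\tanh^2$ is Lipschitz. Finally, $\int_0^\infty\tanh^2(J/T)\,dT=I|J|$. Restricting this integral to $[T_1,MT_1]$ omits at most $T_1+J^2/(MT_1)$, whose mean, summed over $\mathcal S$, is again at most $C$.

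For this shell, $B=\frac13\nu\ln M$. By (6) and (25), the average of $T/c$ over $\ln T\in[\ln T_1,\ln MT_1]$ has all its limit points in $[\sqrt2\,t_0,\,2t_0]$, when $T_1\to0$ and then $M\to\infty$. In particular, if the limiting slope exists,

$$
0.51\,\mathcal J\nu\;\le\;\lim_{c\to0}\frac{T_{\rm g}}{c}\;\le\;0.73\,\mathcal J\nu. \tag{26}
$$

The same proof gives the ratios $\sqrt2$ and $2$ if $\tanh^2y$ is replaced by any increasing Lipschitz function of $|y|$ that is bounded by $C\min(1,y^2)$.

### C. The insulating side

At strong disorder the electrons are localized, and $\omega\,\overline{|g_r(\omega)|^2}\le Ce^{-|r|/\xi}$ for all $\omega>0$ [14]. For $\omega_n>1$, we take the geometric mean of this bound and $|g_r|^2\le\omega_n^{-2}$. Equation (1) then gives

$$
\overline{|J_r|}\le C\ln(2+1/T)\,e^{-|r|/2\xi}.
$$

Since $w(x)\le\kappa|x|^3$, equation (22) yields $T_{\rm g}=O(c^2\ln(1/c))$. In (24) one has $N(T)\le C\ln^3(1/T)$ at low $T$, so $T_{\rm g}$ is exponentially small in $c^{-1/3}$.

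In both cases the slope is zero, in agreement with the picture of [10]. On the metallic side, however, its lower bound does not decrease as $D\to0$. As long as $\mathcal J\nu$ stays away from zero, the slope cannot vanish continuously on approaching the Anderson transition from the diffusive phase.

## VIII. Relation to experiments

The limit in (23) requires $r_c$ to exceed $\lambda$ and, near the transition, the electronic correlation length. It also requires $r_c$ to be shorter than the thermal length and the spin-flip length. The last two grow as $c^{-1/2}$, so this regime is reached by dilution. Spin-orbit scattering, the Kondo effect and electron-electron interactions are not included in (1).

The *Ag*Mn samples of Vier and Schultz [1] lie outside this regime. At $c=0.026$ one has $r_c\approx5.4$ Å, while $\lambda$ is about $8$ Å or more [2]. The decrease of $T_{\rm g}$ that they observed is neither explained nor contradicted by (23). A test needs much more dilute alloys with equally short mean free paths; for example, $r_c\approx34$ Å at $c=10^{-4}$. The comparison must be made at equal $\mathcal J\nu$.

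At finite distances a weaker bound survives, which needs no assumption on the transport or on the disorder. Regard $\chi_r$ as a function of the Fermi level. For any real symmetric $h$ and $\omega>\pi T$,

$$
g_r(\omega)^2=\int_{-\infty}^\infty\frac{\chi_r(\mu+y)\,dy}{(y-i\omega)^2+\pi^2T^2}. \tag{27}
$$

To see this, insert (1) and note that both poles lie in the upper half-plane. The complex-conjugate terms are analytic in the lower half-plane, and give zero. The residues of the other terms add up to the telescoping sum

$$
\sum_{n\ge0}\left[g_r(\omega+2n\pi T)^2-g_r(\omega+2(n+1)\pi T)^2\right]=g_r(\omega)^2 .
$$

Taking moduli in (27), with $\omega'=\omega-\pi T$, we obtain

$$
\int\frac{\omega'}{\pi}\,\frac{|\chi_r(\mu+y)|}{y^2+\omega'^2}\,dy\;\ge\;\frac{\omega'}{\pi}\,|g_r(\omega)|^2 \tag{28}
$$

in every configuration. Thus, averaged over a window of Fermi levels, the coupling cannot be small at a site that the electron is likely to reach.

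## IX. Summary and outlook

In a diffusive host, the mean modulus of the RKKY coupling at large distances lies between $\sqrt2$ and $2$ times its free-electron value, at any scattering strength. The proof uses only the mean intensity of the electron waves. The two-frequency correlator and the random phase follow from it, because in three dimensions a shift of the site energies on the diffusive scale is statistically invisible.

The equation for $T_{\rm g}(c,c_i)$ of [2] is thereby extended, in the dilute limit, to the whole diffusive phase. It is also corrected there: non-magnetic disorder raises $T_{\rm g}$, by a factor that is fixed to within 18%.

The exact factor is not determined by this argument, and would presumably require information on four-wave correlations. The crossover region $r_c\sim\lambda$, which contains the data of [1], also remains open.
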